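# Catalysis of Chiral Symmetry Breaking in Large-$N_c$ Gauge Theory at Any Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the NJL model a chiral chemical potential breaks chiral symmetry at arbitrarily weak attraction, and this effect was conjectured to be model independent. We derive it in the gauge theory itself. For Hamiltonian lattice QCD at $N_c=\infty$ and zero temperature, the chiral condensate is nonzero for almost every value of the chiral density, at every 't Hooft coupling, and it obeys a lower bound of the BCS form. No four-fermion interaction, truncation or confinement hypothesis is used. The one assumption is large-$N_c$ factorization.

**Introduction.** Matter with unequal numbers of right- and left-handed fermions shows anomalous transport, such as the chiral magnetic effect [1]. It is therefore important to know whether its ground state is chirally symmetric. Braguta and Kotov [2] solved the large-$N_c$ NJL gap equation at chiral chemical potential $\mu_5$ and found
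$$M^2=\Lambda^2\exp\left(-\frac{\pi^2}{GN_c\mu_5^2}\right)\tag{1}$$
for any small $G>0$. They attributed this mass to Cooper pairing on the Fermi surface and conjectured that the effect is universal.

The influence of $\mu_5$ has also been studied in other versions of the NJL model [3], in chiral perturbation theory [4] and in lattice simulations [5]. In the gauge theory, pairing is known from one-gluon exchange at asymptotically large $\mu_5$, where the problem is equivalent at large $N_c$ to that of isospin matter [6,7]. We know of no argument that covers the gauge theory at arbitrary coupling and density.

In this paper we give one. We first show that, at a given compressibility, no gauge field can weaken the Cooper logarithm. We then show that the Gauss law turns part of the electric energy into an exact gap equation of NJL type. Together these facts force chiral symmetry breaking.

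**Lattice gauge theory and main result.** We write $N=N_c$, $\mu=\mu_5$ and set the lattice spacing to one. On a periodic $L^3$ lattice with even $L$, the $U(N)$ gauge Hamiltonian is
$$H_g=-\frac{\lambda}{4N}\sum_l\Delta_l+V(U),\qquad \lambda=g^2N,$$
where $\Delta_l$ is the Laplacian of link $l$ for generators with ${\rm Tr}\,T^aT^b=\delta^{ab}$. The Kogut–Susskind choice [8] is $V=(2N/\lambda)\sum_p{\rm Re\,Tr}(1-U_p)$. Until we turn to weak coupling, $V$ may be any smooth function invariant under gauge transformations and translations.

In the 't Hooft limit quark loops are dropped, so quarks propagate in the ground state $\Psi_0>0$ of $H_g$. In temporal gauge the Euclidean histories $U(\tau)$ form a stationary reversible diffusion with distribution $\Psi_0^2$ and generator
$$\mathcal L=\frac{\lambda}{4N}\sum_l\left(\Delta_l+2\nabla_l\ln\Psi_0\cdot\nabla_l\right).$$

The one-particle quark Hamiltonian is
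$$\mathcal H=\sigma_3(h-\mu)+\sigma_1m,\qquad (h\psi)(x)=\tfrac12\sum_{i=1}^3\eta_i(x)\left[U_i(x)\psi(x+\hat i)+U_i^\dagger(x-\hat i)\psi(x-\hat i)\right].$$
The Pauli matrices act on chirality, $\eta_i$ are the staggered signs, and $\|h\|\le3$. This is the naive lattice Dirac Hamiltonian after spin diagonalization. At $m=0$ it has the exact chiral symmetry $e^{i\alpha\sigma_3}$. The doublers see chiral chemical potentials $\pm\mu$.

Let $S=(\partial_\tau+\mathcal H)^{-1}$ and $z=(\tau,x)$. At equal times $S$ means the average of its two one-sided limits. Define the $2\times2$ matrix $s(z)=N^{-1}{\rm Tr}_{\rm color}S(z,z)$. For a kernel $X$, let $\mathcal TX=N^{-1}\langle{\rm Tr}\,X(z,z)\rangle$, averaged over sites. The chiral density and the condensate per site and color are
$$n(\mu,m)=-\mathcal T\sigma_3S,\qquad \Sigma(\mu,m)=\mathcal T\sigma_1S.$$

We take $N,L\to\infty$ before $m\to0$, along a sequence on which factorization holds:
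$$\big\langle\|s(z)-\langle s\rangle\|\big\rangle\to0\quad\text{for all }\mu\text{ and }m>0.\tag{F}$$
This follows from the usual factorization of Wilson loops [9]. For large $m$ the hopping expansion writes $s$ as a uniformly convergent sum of loops. Since $s$ is analytic and locally uniformly bounded for ${\rm Re}\,m>0$, Vitali's theorem extends (F) to all $m>0$. Factorization has been proved for Euclidean actions at strong coupling [10]. Here it is assumed.

**Theorem.** *Assume (F), and let $\lambda>0$ and $t=\lambda/50$. Let $I$ be a closed interval of length $w$, let $W=w+2t$, and let $0<\epsilon\le2$. There is a closed set $E$ of Lebesgue measure at most $\epsilon$ such that, for all $\mu\in I$ and $m>0$ with $n(\mu,m)\notin E$,*
$$m+t\,\Sigma(\mu,m)>W\exp\left(-\frac{200\,W}{\epsilon\,t}\right).\tag{2}$$
*Consequently:*

*(i) For almost every $n_*\in(-1,1)$, if $m\to0$ with $\mu$ bounded and $n\to n_*$, then $\liminf\Sigma>0$.*

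*(ii) If $\lim_{m\to0}\Sigma(\mu,m)=0$ for every $\mu$ in an open interval, the chiral density of the massless theory is constant on that interval.*

**Quarks in an arbitrary gauge field.** This section and the next do not use (F). They apply to any stationary, translation-invariant ensemble of histories, at any $N$, and to limits of such ensembles.

Put $D=\partial_\tau+h-\mu$, $R=(D^\dagger D+m^2)^{-1}$ and $\tilde R=(DD^\dagger+m^2)^{-1}$. Then
$$S=\begin{pmatrix}D^\dagger\tilde R&mR\\ m\tilde R&-DR\end{pmatrix},\qquad SS^\dagger={\rm diag}(R,\tilde R),\qquad S^\dagger S={\rm diag}(\tilde R,R).$$
From $\|\partial_\tau\psi\|\le\|D\psi\|+(3+|\mu|)\|\psi\|$ we get
$$R,\tilde R\le2\left(1+\frac{(3+|\mu|)^2}{m^2}\right)(m^2-\partial_\tau^2)^{-1}.\tag{3}$$
Thus the rows and columns of $S$ are square integrable, uniformly in $N$, $L$ and the history. The resolvent identity around $h=0$ shows that the kernel of $S$ is bounded. Conjugation by $e^{a\tau}$ with $|a|<m$ shows that it decays exponentially.

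Each derivative in $\mu$ or $m$ inserts one more factor $S$. Hence all derivatives of $n$ and $\Sigma$ are locally uniformly bounded for $m>0$, and we may pass to a subsequence on which they converge. By stationarity, $\mathcal T$ is cyclic.

The matrix $P(\tau)=S(\tau+0,\tau)$ projects onto the solutions that decay in the future. Its rank does not change when $h$ is deformed to zero, so it is half the dimension and $\mathcal TS=0$. Also $\dot P=-[\mathcal H,P]$, so stationarity of $\mathcal T\sigma_3P$ gives $\mathcal T\sigma_2S=0$, that is, $\mathcal TR=\mathcal T\tilde R$. Translations change $h$ only by signs that cancel in $s$. Therefore
$$\langle s\rangle=\tfrac12(\Sigma\sigma_1-n\sigma_3),\qquad\Sigma=m\chi,\qquad\chi=2\mathcal TR.\tag{4}$$
The susceptibility $\chi$ is positive and decreases with $m$. Cyclicity gives $\partial_mn=\partial_\mu\Sigma$, so there is a pressure $f(\mu,m)$ with $\partial_\mu f=n$ and $\partial_mf=\Sigma$.

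Adding a small constant $a$ to $\mathcal H$ multiplies $S(\tau,\tau')$ by $e^{-a(\tau-\tau')}$. It follows that $\mathcal TS^2=0$, and
$$\partial_\mu n=\mathcal TS^2-\mathcal T(\sigma_3S)^2=4m^2\,\mathcal TR\tilde R.$$
Differentiating $\mathcal TR=\mathcal T\tilde R$ gives $\mathcal TR^2=\mathcal T\tilde R^2$. The Cauchy–Schwarz inequality now yields
$$0\le\partial_\mu n\le-m\,\partial_m\chi.\tag{5}$$

For $|\mu|\ge6$ one has $R,\tilde R\le4(\mu^2-\partial_\tau^2)^{-1}$. There $\chi$ stays bounded as $m\to0$, and $n$ differs from its $h=0$ value $\mu/\sqrt{\mu^2+m^2}$ by $O(1/|\mu|)$. So $n$ rises from $-1$ to $1$, and $f(\mu,0)=\lim_{m\to0}f(\mu,m)$ is a finite convex function. Its derivative is the density of the massless theory.

**Lemma 1.** *For all $M,y>0$,*
$$f(\mu,M+y)-f(\mu,M)\ge\frac12\int d\eta\;\partial_\eta n(\eta,M)\left[\sqrt{(\eta-\mu)^2+y^2}-|\eta-\mu|\right].\tag{6}$$

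*Proof.* Put $K=M+y$ and $\mathcal A=\partial_\mu^2+\partial_K^2-K^{-1}\partial_K$. Inequality (5) says that $\mathcal Af(\mu,K)\le0$.

Let $\Phi(\mu,K)$ be $f(\mu,M)$ plus the right side of (6). The term with $|\eta-\mu|$ cancels $\partial_\mu^2f(\mu,M)$ in $\mathcal A\Phi$. For $\rho=\sqrt{(\eta-\mu)^2+y^2}$ one finds $\mathcal A\rho=M/(K\rho)\ge0$. Thus $u=f-\Phi$ satisfies $\mathcal Au\le0$ and vanishes at $y=0$. Also $u\ge-y$, because $f$ increases with the mass and $\int\partial_\eta n\,d\eta=2$.

The function $b=K^2+\sqrt{\mu^2+K^2}$ obeys $\mathcal Ab=0$. For $\alpha>0$, the sum $u+\alpha b$ is positive at $y=0$ and outside a bounded set. By the minimum principle it is nonnegative for all $K\ge M$. Now let $\alpha\to0$. ∎

As $M\to0$, the right side of (6) becomes the energy gained by free quarks that acquire a mass $y$, with the exact compressibility as their density of states. The expression behind (1) is thus a lower bound in every gauge field.

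**Cooper instability.** The next lemma shows that a small mass and a bounded susceptibility can coexist only for a small set of densities.

**Lemma 2.** *Let $t>0$, let $J$ be a closed interval of length $W$, and let $0<M_0\le W/4$. The values $n(\mu,M)$ with $\mu\in J$, $0<M\le M_0$ and $\chi(\mu,M)\le1/t$ lie in a finite union of closed intervals of total length at most $200W/[t\ln(W/M_0)]$.*

*Proof.* Write $F(\eta)=f(\eta,M_0)$ and $\bar n(\eta)=n(\eta,M_0)$. Take a point $(\mu,M)$ as in the statement, and let $n=n(\mu,M)$. Since $\chi$ decreases with the mass,
$$F(\mu)-f(\mu,M)\le\frac{M_0^2}{2t},\qquad f(\mu,2M_0)-F(\mu)\le\frac{3M_0^2}{2t}.$$
The first inequality, monotonicity in the mass and convexity in $\mu$ give
$$F(\mu\pm M_0)\ge f(\mu,M)\pm nM_0\ge F(\mu)\pm nM_0-\frac{M_0^2}{2t}.$$
Hence
$$\bar n(\mu-M_0)-\frac{M_0}{2t}\le n\le\bar n(\mu+M_0)+\frac{M_0}{2t}.\tag{7}$$

Next apply Lemma 1 with both $M$ and $y$ equal to $M_0$. The bracket in (6) is at least $M_0^2/[2(|\eta-\mu|+M_0)]$, so the second inequality gives
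$$\Pi(\mu):=\int\frac{d\bar n(\eta)}{|\eta-\mu|+M_0}\le\frac6t.\tag{8}$$

Let $A\subset J$ be the compact set on which (8) holds, and put $k=48/[t\ln(W/M_0)]$. With $\nu(r)=\bar n(\mu+r)-\bar n(\mu-r)$ we have
$$\Pi(\mu)=\int_0^\infty\frac{\nu(r)\,dr}{(r+M_0)^2}.$$
If $\nu(r)>kr$ for all $r\in[\sqrt{M_0W},W]$, then $\Pi>(k/8)\ln(W/M_0)=6/t$. So each $\mu\in A$ has a radius $r$ in this range with $\nu(r)\le kr$.

Cover $A$ by finitely many of the intervals $(\mu_i-r_i/2,\mu_i+r_i/2)$, and discard redundant ones so that no point lies in more than two. They are contained in an interval of length $2W$. Therefore $\sum_ir_i\le4W$, and their number is at most $4\sqrt{W/M_0}$.

Since $M_0\le r_i/2$, inequality (7) places $n$ in one of the intervals
$$\left[\bar n(\mu_i-r_i)-\frac{M_0}{2t},\ \bar n(\mu_i+r_i)+\frac{M_0}{2t}\right].$$
Their total length is at most $4kW+4\sqrt{M_0W}/t\le196W/[t\ln(W/M_0)]$. ∎

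Two consequences hold without (F). First, $\chi$ diverges as $m\to0$ for almost every density, in any gauge ensemble. Second, suppose the NJL interaction of [2] is added to the gauge interaction. Its mean-field equation $M=m+t\Sigma(\mu,M)$, with $t\propto GN$, implies $\chi(\mu,M)<1/t$. So $M$ stays positive as $m\to0$, for almost every density and every $G>0$. We now show that the gauge theory supplies such an equation by itself.

**Gauss law and exact gap equation.** Let $\mathcal G_x^a$ be the vector fields that generate gauge transformations at $x$. Each is a sum of six link derivatives, and each link has two ends. Hence, for any function $\varphi(U)$,
$$\sum_{x,a}|\mathcal G_x^a\varphi|^2\le12\sum_l|\nabla_l\varphi|^2.$$
Split the generator as
$$\mathcal L=\mathcal L'+\frac tN\sum_{x,a}(\mathcal G_x^a)^2.$$
By the Gauss law, the last term is an on-site color Coulomb energy for the quarks.

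Since $t<\lambda/48$, the operator $\mathcal L'$ is still elliptic. It is symmetric with respect to $\Psi_0^2$, because $\Psi_0$ is gauge invariant. It also commutes with gauge transformations and translations. So it defines a stationary, translation-invariant process $U'(\tau)$. Primes will denote quantities computed in this ensemble.

Let $g_x(\tau)$ be Brownian motions on $U(N)$, independent of $U'$. In the Stratonovich sense,
$$g_x^\dagger\dot g_x=iA_x^aT^a,\qquad\langle A_x^a(\tau)A_y^b(\tau')\rangle=\frac{2t}N\,\delta^{ab}\delta_{xy}\,\delta(\tau-\tau').$$
The process $U_i(x)=g_xU_i'(x)g_{x+\hat i}^\dagger$ has generator $\mathcal L$ and distribution $\Psi_0^2$. It is therefore the true vacuum process. In the rotated frame the propagator is
$$\tilde S=g^\dagger Sg=(\partial_\tau+iA+\mathcal H')^{-1},$$
and it has the same $s(z)$. Thus the vacuum contains a Gaussian temporal gauge field that is exactly independent of everything else.

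To average over $A$, smooth it so that $\delta(\tau-\tau')$ becomes an even approximate identity $\delta_\kappa$. Write $\langle\cdot\rangle_A$ for the average at fixed $U'$. Gaussian integration by parts, with $\delta\tilde S=-i\tilde S\,\delta A\,\tilde S$ and $\sum_aT^aXT^a={\rm Tr}X$, gives
$$\langle iA(z)\tilde S(z,z')\rangle_A=\frac{2t}N\int d\tau''\,\delta_\kappa(\tau-\tau'')\,\big\langle{\rm Tr}_{\rm color}\tilde S(z,z'')\;\tilde S(z'',z')\big\rangle_A,$$
where $z''=(\tau'',x)$.

Remove the smoothing at fixed $N$ and $L$. The smoothed $g$ converges locally uniformly in probability, by the Wong–Zakai theorem [11]. The kernels are uniformly bounded, decay exponentially, and converge together with their one-sided limits. Since $\delta_\kappa$ is even, the color trace tends to $Ns(z)$. We obtain the exact equation
$$(\partial_\tau+\mathcal H')\langle\tilde S\rangle_A+2t\,\langle s\tilde S\rangle_A=1.$$
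By (4), adding $2t\langle s\rangle$ to $\mathcal H'$ replaces $(\mu,m)$ by
$$\xi=\mu+tn,\qquad M=m+t\Sigma.$$
Consequently
$$\langle\tilde S\rangle_A=S'(\xi,M)-2t\,S'(\xi,M)\,\big\langle(s-\langle s\rangle)\tilde S\big\rangle_A.$$

Multiply by $\sigma_j$, with $j=1$ or $3$, and apply $\mathcal T$. By cyclicity the last term becomes $-2t\,\mathcal T[(s-\langle s\rangle)\tilde S\sigma_jS']$. By (3), the kernel $(\tilde S\sigma_jS')(z,z)$ is bounded uniformly in $N$ and $L$. So (F) removes this term, and in the limit
$$n(\mu,m)=n'(\xi,M),\qquad M=m+t\,\Sigma'(\xi,M).\tag{9}$$
This is the gap equation, and no diagrams have been omitted. As a check, for $h=0$ one has $\langle\tilde S\rangle_A=Se^{-t|\tau-\tau'|}$, in agreement with $\sqrt{\xi^2+M^2}=\sqrt{\mu^2+m^2}+t$.

*Proof of the Theorem.* By (9), $\chi'(\xi,M)=(M-m)/(tM)<1/t$. For $\mu\in I$, the value $\xi$ lies in a fixed interval of length $W$. Apply Lemma 2 to the primed ensemble, with $M_0$ equal to the right side of (2). It gives a closed set $E$ of measure at most $\epsilon$ that contains $n(\mu,m)$ whenever $M\le M_0$. This proves (2).

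For (i), take $I=[-j,j]$ and $\epsilon=1/k$, and call the resulting set $E_{jk}$. The set $\bigcup_j\bigcap_kE_{jk}$ has measure zero. If $n_*$ lies outside it, choose $j$ larger than the bound on $|\mu|$ and $k$ with $n_*\notin E_{jk}$. Since $E_{jk}$ is closed, (2) applies for all small $m$.

For (ii), suppose the massless density jumps by $d$ at a point $\mu$ of the interval. Letting $M\to0$ in (6) gives $f(\mu,y)-f(\mu,0)\ge dy/2$. The left side equals $\int_0^y\Sigma\,dm=o(y)$, so $d=0$. The massless density is therefore continuous, and by convexity it equals $\lim_{m\to0}n(\mu,m)$. By (i) it takes values in a set of measure zero, so it is constant. ∎

**Weakly coupled chiral medium.** Now take the Kogut–Susskind potential. We show that, as $\lambda\to0$, the massless density tends to the free one,
$$n_0(\mu)={\rm sgn}\,\mu\int\frac{d^3k}{(2\pi)^3}\,\theta\Big(\mu^2-\sum_i\sin^2k_i\Big).\tag{10}$$
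Below, $|\mu|\le6$, $\|X\|_2^2=N^{-1}{\rm Tr}X^\dagger X$, and $C$ denotes numerical constants.

Use $\prod_lp(U_l)^{1/2}$ as a trial state, where $p$ is the kernel of $e^{(\lambda/N)\Delta}$. The Li–Yau inequality [12] gives $\int|\nabla\sqrt p|^2\le N^3/(8\lambda)$, so the electric energy is at most $N^2/32$ per link. The mean of a link is $e^{-\lambda}$, so the magnetic energy is at most $8N^2$ per plaquette. Hence $\langle\|1-U_p\|_2^2\rangle\le9\lambda$ in the ground state.

Reversibility bounds the motion in time by the Dirichlet form, which gives $\langle\|U_l(\tau)-U_l(0)\|_2^2\rangle\le\lambda|\tau|/2$. In an axial gauge at $\tau=0$ centered at the origin, a link at $z$ therefore obeys
$$\langle\|U_l-1\|_2^2\rangle\le C\lambda(1+|z|)^2.$$
For $m\le1$ the rows of $S$ have norm at most $C/m$ by (3). A column of the free propagator, weighted by $1+|z|$, has norm at most $C/m^2$, since it decays on the scale $1/m$. By the resolvent identity, $n$ and $\Sigma$ differ from their free values by at most $C\sqrt\lambda/m^3$. This tends to zero at $m_1=\lambda^{1/8}$.

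It remains to control $m<m_1$. The product $m\Sigma=2m^2\mathcal TR$ increases with $m$, so $\Sigma\le Cm_1/m$. Equations (3) and (9) give $\Sigma\le C(1+M^{-2})$ with $M\ge t\Sigma$, so also $\Sigma\le C/\lambda$. Integrating the smaller of the two bounds gives
$$0\le f(\mu,m_1)-f(\mu,0)\le Cm_1\ln(1/\lambda)\to0.$$
Thus $f(\mu,0)$ tends to the free pressure, up to a constant, and convexity gives (10).

The function $n_0$ is strictly increasing for $|\mu|<\sqrt3$. Fix any interval $I$ of length $w$ in this range, and let $n_0$ change by $\bar\kappa w$ across it. For all sufficiently small $\lambda$, chiral symmetry is broken for almost every density swept out in $I$. Taking $\epsilon=\bar\kappa w/3$ in (2), we find that at least half of these densities satisfy
$$\liminf_{m\to0}\,t\Sigma\ \ge\ w\exp\left(-\frac{C}{\lambda\bar\kappa}\right),\qquad \bar\kappa\simeq\frac{4\mu_5^2}{\pi^2}\ \text{ for a narrow interval at small }\mu_5.\tag{11}$$
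The value $C=6\cdot10^4$ suffices and is far from optimal. Equation (11) is the gauge-theory counterpart of (1), with $\lambda$ in place of $GN_c$.

**Comparison with other studies.** Gap equations for the color Coulomb interaction have long been studied as truncations of QCD [13]. Equation (9) differs from them because the rest of the gauge dynamics is kept exactly in the primed ensemble. The one-gluon-exchange gap [6,7] is much larger than (11), but its derivation requires weak coupling at the scale $\mu_5$. The large-$N_c$ argument of Coleman and Witten [14] concerns the vacuum and assumes confinement, which we do not need. The rigorous results of [15] concern strongly coupled gauge theory and two-dimensional four-fermion models at zero density.

Several ingredients have known analogues. The relation between condensates and the singular values of $D$ is developed in [16]. Lemma 1 is a form of the Weyl inequality between eigenvalues and singular values, which Brown extended to tracial operator algebras [17]. It also extends Anderson's theorem on static disorder [18] to time-dependent fields, as an inequality. For a single bounded operator perturbed by free Gaussian noise, analogues of (9) and of the divergence of $\chi$ are known in free probability [19]. The new steps are the extraction of such noise from the gauge vacuum and the resulting bound on the condensate.

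The theorem has definite limits. It is conditional on (F), and it is stated at fixed lattice spacing with quark loops dropped. It leaves open a null set of densities, which includes any plateaus of $n(\mu_5)$. It also does not assert that the condensate grows monotonically with $\mu_5$.

**Conclusion.** Under large-$N_c$ factorization, cold chirally imbalanced matter in lattice gauge theory is compressible only where chiral symmetry is broken. This holds at every gauge coupling and for every invariant magnetic potential. The electric energy always provides an attraction between quarks and antiquarks, and gauge fluctuations cannot remove the Cooper logarithm on which it acts. In this sense the catalysis found in [2] is a property of the gauge theory and does not depend on the NJL model.

**References**

1. K. Fukushima, D. E. Kharzeev and H. J. Warringa, Phys. Rev. D 78, 074033 (2008).
2. V. V. Braguta and A. Yu. Kotov, arXiv:1601.04957.
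3. L. Yu, H. Liu and M. Huang, arXiv:1511.03073; M. Ruggieri and G. X. Peng, arXiv:1602.03651; R. L. S. Farias et al., arXiv:1604.04518.
4. D. Espriu, A. Gómez Nicola and A. Vioque-Rodríguez, arXiv:2002.11696.
5. V. V. Braguta et al., arXiv:1503.06670.
6. M. Hanada and N. Yamamoto, arXiv:1103.5480 and arXiv:1111.3391.
7. D. T. Son and M. A. Stephanov, Phys. Rev. Lett. 86, 592 (2001).
8. J. Kogut and L. Susskind, Phys. Rev. D 11, 395 (1975).
9. Yu. M. Makeenko and A. A. Migdal, Phys. Lett. B 88, 135 (1979).
10. S. Chatterjee, Commun. Math. Phys. 366, 203 (2019); T. Lemoine, arXiv:2606.28945.
11. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, Ch. VI.
12. P. Li and S.-T. Yau, Acta Math. 156, 153 (1986).
13. J. R. Finger and J. E. Mandula, Nucl. Phys. B 199, 168 (1982); S. L. Adler and A. C. Davis, Nucl. Phys. B 244, 469 (1984).
14. S. Coleman and E. Witten, Phys. Rev. Lett. 45, 100 (1980).
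15. M. Salmhofer and E. Seiler, Commun. Math. Phys. 139, 395 (1991); S. Fabbri and L. Goller, arXiv:2606.13075.
16. T. Kanazawa, T. Wettig and N. Yamamoto, arXiv:1110.5858.
17. L. G. Brown, in *Geometric Methods in Operator Algebras*, Pitman Res. Notes Math. 123 (1986).
18. P. W. Anderson, J. Phys. Chem. Solids 11, 26 (1959).
19. P. Biane and F. Lehner, Colloq. Math. 90, 181 (2001); P. Zhong, arXiv:2108.09844; L. Erdős and H. C. Ji, arXiv:2307.08626.
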